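\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{{\mathbb{N}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\val}{val}

\title{Approximability of the Star Discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine how well the star discrepancy of $n$ given points in the
$d$-dimensional unit cube can be approximated when the dimension is a
parameter. More precisely, for every $c>1$ we give a deterministic algorithm
that approximates it within the factor $c^d$ in time polynomial in $n$ and
$d$. Under the Exponential Time Hypothesis no algorithm with running time
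$f(d)n^{O(1)}$ achieves a factor $2^{o(d)}$, so the exponential form of our
guarantee is optimal.

We also treat the classical setting of polynomial time. Here no constant
factor can be achieved unless $\mathrm{NP}=\mathrm{RP}$, and it is NP-hard to
achieve a small constant additive error. These results answer two questions
from [P.~Giannopoulos, C.~Knauer, M.~Wahlstr\"om, D.~Werner, Hardness of
discrepancy computation and $\eps$-net verification in high dimension,
J.~Complexity 28 (2012) 162--176].
\end{abstract}

\section{Introduction}
\label{INT}

Discrepancies quantify how far a finite point configuration is from being
uniformly distributed. They serve as quality criteria in numerical
integration and in the testing of pseudo-random numbers (see, e.g.,
\cite{DGW,Nie}). The most common one is the star discrepancy of an $n$-point
multiset $P\subset[0,1]^d$,
\begin{equation*}
D^*(P) := \sup_{y\in[0,1]^d}
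\left| \frac1n\,|P\cap[0,y)| - \prod_{i=1}^d y_i \right|,
\end{equation*}
where $[0,y)=\prod_i[0,y_i)$ is an anchored box. By the Koksma--Hlawka
inequality it bounds the error of the quasi-Monte Carlo rule with nodes $P$.
Random points satisfy $D^*(P)=O(\sqrt{d/n})$ with positive probability
\cite{HNWW}. To check a particular sample, or to compare two configurations,
one has to calculate $D^*(P)$ at least approximately.

Let us recall what is known about this task. The classical exact algorithm of
Dobkin, Eppstein, and Mitchell \cite{DEM} takes time $O(n^{1+d/2})$ for fixed
$d$. Gnewuch, Srivastav, and Winzen \cite{GSW} proved that exact calculation
is NP-hard. Giannopoulos, Knauer, Wahlstr\"om, and Werner \cite{GKWW} proved
that it is W[1]-hard with respect to $d$, and that time $n^{o(d)}$ is
impossible under the Exponential Time Hypothesis (ETH).

Thi\'emard \cite{Thi} calculates $D^*(P)$ up to an additive error $\delta$ by
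testing the corners of a $\delta$-bracketing cover of the anchored boxes. For
fixed $d$ the smallest such covers have $(1+o(1))\delta^{-d}$ elements. The
lower bound is from \cite{Bra}, and matching covers were constructed by
Gnewuch \cite{Gne} for $d=2$ and by Suzuki \cite{Suz} for all $d$. Since
$D^*(P)$ can be as small as $n^{-1+o(1)}$, a bounded relative error requires
$\delta$ to be about $1/n$, and the cost is again $n^{\Omega(d)}$. Heuristics
such as \cite{GWW} come without a guarantee on their error.

Two questions were therefore posed in the conclusion of \cite{GKWW}:
\begin{enumerate}
\item[(Q1)] Can the star discrepancy be approximated in polynomial time?
\item[(Q2)] Can it be approximated in fixed-parameter tractable time, i.e., in
time $f(d)$ times a polynomial in the input length?
\end{enumerate}
As far as we know, both have remained open.

In this paper we answer them. An algorithm has \emph{ratio} $\rho$ if it
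returns a number $A$ with $A\le D^*(P)\le\rho A$. For every integer $s\ge1$ we
obtain the ratio
\begin{equation}
\label{tradeoff}
2\,\big(2e(1+s)\big)^{\lceil d/s\rceil}
\quad\text{with}\quad O\big(d\,(2n)^{4+2s}\big)
\text{ arithmetic operations.}
\end{equation}
Thus for every $c>1$ the ratio $c^d$ can be achieved in polynomial time
(Theorem~\ref{ThmAlg}). Conversely, under ETH no fixed-parameter tractable
algorithm has ratio $2^{o(d)}$ (Theorem~\ref{ThmETH}). This settles (Q2).
The answer to (Q1) is negative: a constant ratio in polynomial time implies
$\mathrm{NP}=\mathrm{RP}$, and stronger standard hypotheses exclude all ratios
$n^{o(1)}$ (Theorem~\ref{ThmPoly}). Under $\mathrm{P}\neq\mathrm{NP}$ alone we
exclude a small constant additive error, and hence an approximation scheme
(Proposition~\ref{PropAPX}).

Our constructions bear a resemblance to the covers in \cite{Gne}. There the
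domain is cut into regions with differently oriented brackets, and a
coordinatewise scaling reduces each region to one and the same building block.
We use rescaling twice. For the algorithm we place one coarse grid into
cells of all orientations. For the lower bounds we place one low-discrepancy
set into many boxes, which allows us to prescribe the discrepancy function of
the resulting points. The other main ingredient is the approximation of
conjunctions by polynomials of low degree \cite{BCWZ,KLS,She}.

\section{Preliminaries}
\label{PRE}

We put $[d]:=\{1,\ldots,d\}$, and $\log$ is the binary logarithm. A \emph{box}
is a set $[a,a')=\prod_i[a_i,a_i')$ with $a,a'\in[0,1]^d$, and $V_B$ is the
volume of $B$. For a probability measure $\mu$ on $[0,1]^d$ let
\begin{equation*}
\Delta_\mu(B):=\mu(B)-V_B
\quad\text{and}\quad
D^*(\mu):=\sup_{y\in[0,1]^d}|\Delta_\mu([0,y))|.
\end{equation*}
We identify an $n$-point multiset $P$ with the measure that gives mass $1/n$
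to each of its points. Any anchored box of volume $1/(2n)$ shows that
\begin{equation}
\label{trivial}
\frac1{2n}\le D^*(P)\le 1 .
\end{equation}
Inputs have rational coordinates, and $\|P\|$ denotes the length of the binary
encoding of $P$. The multisets in our reductions lie in $[0,1)^d$. Moving each
coordinate by at most $\eps/d$ within $[0,1)$ changes $D^*$ by at most $\eps$,
so repeated points could be avoided.

For a non-empty box $B=[a,a')$ let $U_B$ be the uniform distribution on $B$,
and let
\begin{equation*}
\Phi_B:[0,1)^d\to B,\quad x\mapsto\big(a_i+(a_i'-a_i)x_i\big)_{i\in[d]}.
\end{equation*}
The next lemma is the analogue for point sets of the scaling lemma
\cite[Lemma~2.2]{Gne}.

\begin{lemma}
\label{scaling}
Let $\mu=\sum_{j=1}^L w_jU_{B_j}$ be a convex combination with rational
weights and corners. Let $\eps\in(0,1)$ be rational, and let $Q\subset[0,1)^d$
satisfy $D^*(Q)\le\eps$. Then we can construct a multiset $P$ of
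$\lceil L/\eps\rceil\,|Q|$ points with
\begin{equation*}
|D^*(P)-D^*(\mu)|\le2\eps
\end{equation*}
in time polynomial in $1/\eps$ and the length of the input.
\end{lemma}

\begin{proof}
The preimage of $[0,y)\cap B$ under $\Phi_B$ is an anchored box of volume
$U_B([0,y))$. Hence the masses that $\Phi_B(Q)$ and $U_B$ give to $[0,y)$
differ by at most $\eps$. Put $M:=\lceil L/\eps\rceil$, and choose integers
$m_j\ge0$ with $\sum_jm_j=M$ and $|m_j-Mw_j|\le1$. Let $P$ consist of $m_j$
copies of $\Phi_{B_j}(Q)$ for each $j$. On every anchored box, $P$ and $\mu$
differ by at most $\eps+L/M\le2\eps$.
\end{proof}

We call $Q$ the \emph{building block}. For $\eps\le1/4$ the following building
blocks with $D^*(Q)\le\eps$ can be constructed in time polynomial in $d$ and
in the stated cardinality.
\begin{enumerate}
\item[(B1)] For fixed $d$, the first $O_d(\eps^{-2})$ points of the Halton
sequence \cite{Hal}.
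\item[(B2)] With probability at least $2/3$, a sample of
$O(d\eps^{-2}\log(d/\eps))$ independent uniform points from the grid
$\{0,1/m,\ldots,(m-1)/m\}^d$, where $m$ is the least power of two with
$m\ge2d/\eps$. This follows from Hoeffding's inequality and a union bound over
the $(m+1)^d$ anchored grid boxes.
\item[(B3)] A set of $(d/\eps)^{O(\log(1/\eps))}$ points.
\item[(B4)] A set of $(d/\eps)^{O(\log\log(d/\eps))}$ points.
\end{enumerate}
The last two are obtained by placing on the grid from (B2) the outputs of an
explicit generator that fools all product sets in $[m]^d$ with error $\eps/2$.
Such generators exist with seed length $O(\log(md)\log(1/\eps))$ \cite{EGLNV}
and with seed length $O((\log\log d+\log(m/\eps))\log\log(m/\eps))$
\cite{GoY}.

Let us also state the results from complexity theory that we need. ETH asserts
that, for some $\delta>0$, the satisfiability of 3-CNF formulas with $N$
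variables cannot be decided in time $O(2^{\delta N})$. The \emph{randomized
ETH} asserts the same for randomized algorithms with bounded error.
\begin{enumerate}
\item[(H1)] Under ETH there is a $\delta_0>0$ such that 3-colorability of
graphs with $N$ vertices cannot be decided in time $O(2^{\delta_0N})$
\cite{IPZ}. Under the randomized ETH this holds for randomized algorithms.
\item[(H2)] For some rational $\eta\in(0,1)$ it is NP-hard to distinguish
satisfiable 3-CNF formulas from those in which every assignment satisfies at
most a fraction $1-\eta$ of the clauses \cite{ALMSS}.
\item[(H3)] For some $\eta'>0$ it is NP-hard to estimate the vertex cover
number of 3-regular graphs within the factor $1+\eta'$ \cite{AlK,ChC}.
\end{enumerate}

\section{A Test Set of Rescaled Grids}
\label{ALG}

We first explain the idea. An equidistant grid with $b$ steps per axis
resolves an anchored box up to some thin stripes along its boundary. Instead
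of refining the whole grid, we rescale each stripe and use the same grid
again. After $m$ rescalings, in whichever directions, the remaining cell has
volume at most $b^{-m}$. If $b^m\ge 2n$, such a cell needs no further
resolution: either it contains few points, or it is itself a witness of large
discrepancy. The number of pieces then depends only on $d$ and $m$, while the
grid has about $n^{d/m}$ points.

Decompositions by $b$-adic digits are classical, both in discrepancy theory
\cite{Hal} and, with large $b$, in range searching \cite{BeM}. Our test set is
a sparse grid in the sense of Smolyak \cite{Smo}.

For $r\in\N_0^d$ put $|r|:=\sum_ir_i$, and let $\sigma(r)$ be the number of
non-zero entries of $r$. For integers $b\ge2$ and $m\ge1$ define
\begin{equation*}
\Gamma(b,m):=\bigcup_{|r|\le m}\ \prod_{i=1}^d
\big(b^{-r_i-1}\Z\cap[0,1]\big)
\end{equation*}
and
\begin{equation}
\label{Lambda}
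\Lambda(d,m):=\sum_{|r|\le m}2^{\sigma(r)}
=\sum_{j\ge0}2^j\binom dj\binom mj
\le2^m\binom{d+m}{m}\le\big(2e(1+d/m)\big)^m .
\end{equation}

\begin{proposition}
\label{PropTest}
Let $\mu$ be a probability measure on $[0,1]^d$, and let
$D_\Gamma$ be the maximum of $|\Delta_\mu([0,y))|$ over $y\in\Gamma(b,m)$.
Then
\begin{equation*}
D^*(\mu)\le\Lambda(d,m)\,\big(D_\Gamma+b^{-m}\big).
\end{equation*}
\end{proposition}

\begin{proof}
Say that a box $[a,a')$ has \emph{type} $r$ if $a_i,a_i'\in b^{-r_i-1}\Z$ for
all $i$, and $a_i=0$ whenever $r_i=0$. If $|r|\le m$, then its indicator
function is a signed sum of $2^{\sigma(r)}$ indicator functions of anchored
boxes with corners in $\Gamma(b,m)$. Hence
\begin{equation}
\label{type}
|\Delta_\mu(B)|\le2^{\sigma(r)}D_\Gamma
\quad\text{if $B$ has type $r$ and $|r|\le m$.}
\end{equation}

Fix $y\in[0,1]^d$. Put $y_i^{(0)}:=0$ and
$y_i^{(j)}:=b^{-j}\lfloor b^jy_i\rfloor$ for $j\ge1$. The intervals
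$I_i(j):=[y_i^{(j)},y_i^{(j+1)})$, $j\ge0$, partition $[0,y_i)$, and $I_i(j)$
has length at most $b^{-j}$. So the boxes $B_r:=\prod_iI_i(r_i)$,
$r\in\N_0^d$, partition $[0,y)$, and $B_r$ has type $r$.

We keep the boxes $B_r$ with $|r|<m$ and merge the others into groups. For
$|r|=m$ let $l$ be the last index with $r_l>0$, and put
\begin{equation*}
R_r:=\prod_{i<l}I_i(r_i)\times[y_l^{(r_l)},y_l)\times\prod_{i>l}[0,y_i).
\end{equation*}
This is the union of all $B_{r'}$ with $r_i'=r_i$ for $i<l$ and $r_l'\ge r_l$.
Every $r'$ with $|r'|\ge m$ occurs for exactly one $r$, since $l$ must be the
first index with $r_1'+\dots+r_l'\ge m$. Thus $[0,y)$ is the disjoint union of
the $B_r$ with $|r|<m$ and the $R_r$ with $|r|=m$.

If $R_r$ is not empty, then $y_l^{(r_l)}<1$, and $R_r$ lies in
\begin{equation*}
C_r:=\prod_{i<l}I_i(r_i)\times
[y_l^{(r_l)},y_l^{(r_l)}+b^{-r_l})\times[0,1)^{d-l}.
\end{equation*}
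This box has type $r$ and volume at most $b^{-m}$. From
\begin{equation*}
-V_{C_r}\le\Delta_\mu(R_r)\le\mu(C_r)=\Delta_\mu(C_r)+V_{C_r}
\end{equation*}
and (\ref{type}) we get $|\Delta_\mu(R_r)|\le2^{\sigma(r)}D_\Gamma+b^{-m}$.
Summing over all pieces proves the claim.
\end{proof}

This leads to the following algorithm.

\vskip 0.2cm \noindent
{\bf Algorithm} {\sc RESCALED GRIDS}
\vskip 0.2cm \noindent
{\it Input:} An $n$-point multiset $P\subset[0,1]^d$ and $m\in[d]$.
\vskip 0.1cm \noindent
{\it Output:} A lower bound $A$ for $D^*(P)$.
\vskip 0.2cm \noindent
{\it Main}
\vskip 0.1cm

$A:=1/(2n)$
\vskip 0.1cm

If $\Lambda(d,m)<n$
\vskip 0.1cm

\hspace{3ex}$b:=\lceil(2n)^{1/m}\rceil$
\vskip 0.1cm

\hspace{3ex}For all $y\in\Gamma(b,m)$
\vskip 0.1cm

\hspace{6ex}$A:=\max\{A,\,|\Delta_P([0,y))|\}$
\vskip 0.2cm

\begin{theorem}
\label{ThmAlg}
The algorithm above has ratio $2\Lambda(d,m)$ and uses $O(d\,(2n)^{4+2d/m})$
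arithmetic operations. For every $c>1$ there is a deterministic algorithm with
ratio $c^d$ whose running time is polynomial in $\|P\|$.
\end{theorem}

\begin{proof}
Write $\Lambda=\Lambda(d,m)$. We have $A\le D^*(P)$ by (\ref{trivial}). If
$\Lambda\ge n$, then $D^*(P)\le1\le2\Lambda A$. Otherwise
$b^{-m}\le1/(2n)\le A$, and Proposition~\ref{PropTest} gives
$D^*(P)\le2\Lambda A$.

Let us count the operations in the second case. The term $j=m$ in
(\ref{Lambda}) shows that $2^m\le\Lambda<n$. Hence $x:=(2n)^{1/m}\ge2$ and
$b+1\le x+2\le x^2$. Therefore the loop runs through at most
\begin{equation*}
\sum_{|r|\le m}\prod_{i=1}^d(b^{r_i+1}+1)
\le\Lambda\,(b+1)^{d+m}\le n\,(2n)^{2+2d/m}
\end{equation*}
points. Each costs $O(dn)$ operations on numbers whose length is polynomial in
$\|P\|$.

The choice $m=\lceil d/s\rceil$ gives (\ref{tradeoff}). Given $c>1$, fix $s$
with $(2e(1+s))^{1/s}<c$. Then the ratio is at most $c^d$ for all $d$ above
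some constant $d_0(c)$. For $d\le d_0(c)$ we calculate $D^*(P)$ exactly, which
takes polynomial time \cite{DEM}.
\end{proof}

\section{Prescribing the Discrepancy Function}
\label{EMB}

We now turn to lower bounds. To exclude a large ratio, a reduction has to
produce point sets that are very well distributed when the answer is ``no''.
We therefore start from the Lebesgue measure and perturb it slightly. The
perturbation is chosen such that the discrepancy function interpolates a given
objective function.

A function $F:[q]^k\to\R$ is \emph{$r$-local of size $W$} if it is given as
\begin{equation}
\label{local}
F(z)=\sum_{j=1}^Jc_j\,1\big[z_i=v_{j,i}\text{ for all }i\in S_j\big]
\end{equation}
with sets $S_j\subseteq[k]$, values $v_{j,i}\in[q]$, and rational numbers
$c_j$ such that $|S_j|\le r$, $J\le W$, and $\sum_j|c_j|\le W$. The
coefficients may have either sign. We put $\|F\|_\infty:=\max_z|F(z)|$.

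\begin{proposition}
\label{PropEmb}
Let $q\ge2$, let $F:[q]^k\to\R$ be $r$-local of size $W\in\N$, and let
$\omega\in(0,1/2]$ be rational. Put $d:=k+1$ and
\begin{equation*}
\theta:=\frac1{2W}\Big(\frac\omega q\Big)^r(1-\omega)^k .
\end{equation*}
From a rational $\eps\in(0,1)$ and a building block $Q\subset[0,1)^d$ with
$D^*(Q)\le\eps$ we can construct a multiset $P\subset[0,1)^d$ with
\begin{equation}
\label{embed}
\big|D^*(P)-\theta\|F\|_\infty\big|\le2\eps
\quad\text{and}\quad
|P|\le4^{r+2}kW\eps^{-1}|Q| .
\end{equation}
The time needed is polynomial in the latter bound and the length of the input.
\end{proposition}

\begin{proof}
Put $t_0:=0$ and $t_v:=1-\omega+\omega(v-1)/(q-1)$ for $v\in[q]$. For
$v\in[q]$ let $\phi_v:[0,1]\to[0,1]$ be the function that is linear between
consecutive nodes, equals $1$ at $t_v$, and vanishes at all other nodes. Then
\begin{equation*}
\chi(t):=\sum_{v\in[q]}\phi_v(t)=\min\Big\{\frac t{1-\omega},\,1\Big\}
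\quad\text{and}\quad |\phi_v'|\le\frac q\omega .
\end{equation*}
Consider the interpolant
\begin{equation*}
\widetilde F(y_1,\ldots,y_k):=\sum_{z\in[q]^k}F(z)\prod_{i=1}^k\phi_{z_i}(y_i)
=\sum_{j=1}^Jc_j\prod_{i\in S_j}\phi_{v_{j,i}}(y_i)
\prod_{i\in[k]\setminus S_j}\chi(y_i).
\end{equation*}
The weights in the first sum are non-negative and add up to at most $1$, and
$\widetilde F(t_{z_1},\ldots,t_{z_k})=F(z)$. Hence
$\max|\widetilde F|=\|F\|_\infty$.

The last coordinate serves to keep the total mass equal to $1$. Let
$\psi(t):=\min\{t,1-t\}$ and
\begin{equation*}
g_j(x):=\psi'(x_d)\prod_{i\in S_j}\phi'_{v_{j,i}}(x_i)
\prod_{i\in[k]\setminus S_j}\chi'(x_i).
\end{equation*}
Then $\int g_j=0$ and $|g_j|\le K:=(q/\omega)^r(1-\omega)^{-k}$. Thus
\begin{equation}
\label{density}
1+\frac1{KW}\sum_jc_jg_j
=\Big(1-\sum_j\frac{|c_j|}W\Big)
+\sum_j\frac{|c_j|}W\Big(1+\frac{\sgn(c_j)}Kg_j\Big)
\end{equation}
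is a convex combination of probability densities. Let $\mu$ be the measure
with this density. Since $\psi$, $\chi$, and all $\phi_v$ vanish at $0$,
integration gives
\begin{equation*}
\Delta_\mu([0,y))=\frac{\psi(y_d)\,\widetilde F(y_1,\ldots,y_k)}{KW},
\quad\text{and so}\quad D^*(\mu)=\theta\|F\|_\infty .
\end{equation*}

It remains to discretize $\mu$. The function $\psi'$ is constant on two
intervals, and each $\phi_v'$ on at most four. The product of the factors
$\chi'(x_i)$ in $g_j$ is constant on the box where all these $x_i$ are less
than $1-\omega$. It vanishes on the complement, which is a disjoint union of
at most $k$ boxes. So the cube splits into at most $2\cdot4^r(k+1)$ boxes on
which $g_j$ is constant. By (\ref{density}), $\mu$ is a convex combination of
$L\le4^{r+1}kW+1$ uniform distributions on boxes. Now
Lemma~\ref{scaling} yields (\ref{embed}).
\end{proof}

We shall use the proposition as follows. Suppose that, for some $G\in\N$, we
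know that
\begin{equation}
\label{promise}
\|F\|_\infty\ge1\quad\text{or}\quad\|F\|_\infty\le1/G ,
\end{equation}
and choose
\begin{equation}
\label{epschoice}
\eps:=\theta/(4G).
\end{equation}
Then $D^*(P)\ge\theta/2$ in the first case and $D^*(P)\le3\theta/(2G)$ in the
second. Hence \emph{any algorithm with ratio less than $G/3$ decides which
case of (\ref{promise}) holds}.

\section{Amplification of the Gap}
\label{AMP}

To match Theorem~\ref{ThmAlg} we need a gap $G$ that is exponential in $k$,
although each term of $F$ may read only a small fraction of the $k$ variables.
Negative coefficients make this possible without probabilistically checkable
proofs. The first lemma is a form of the known approximation of a conjunction
with small error \cite{BCWZ,KLS}; we include the short proof. Put
$\kappa(\alpha):=(2e/\alpha)^\alpha$. This function is increasing on $(0,1]$
and tends to $1$ as $\alpha$ tends to $0$.

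\begin{lemma}
\label{LemAnd}
For every rational $\alpha\in(0,1]$ there is a $\beta>0$ such that for all
sufficiently large $k$ there is a polynomial
\begin{equation*}
A(o_1,\ldots,o_k)=\sum_{S\subseteq[k],\,|S|\le\alpha k}a_S\prod_{i\in S}o_i
\end{equation*}
with $A(1,\ldots,1)=1$ and $|A(o)|\le2^{-\beta k}$ for all other
$o\in\{0,1\}^k$. Both the number of terms and $\sum_S|a_S|$ are at most
$\kappa(\alpha)^k$. Each $a_S$ is rational and can be calculated in time
polynomial in $k$.
\end{lemma}

\begin{proof}
Choose a rational $\gamma\in(0,\alpha/2)$ so small that
$\gamma\log(e/\gamma)<\alpha\sqrt\gamma/2$. Put $\ell:=\lceil\gamma k\rceil$
and $h:=\lfloor\alpha k/2\rfloor$. With the Chebyshev polynomial $T_h$ define
\begin{equation*}
p(x):=\frac{T_h(1+(\ell-x)/k)}{T_h(1+\ell/k)}\,
\prod_{i=1}^{\ell}\Big(1-\frac xi\Big).
\end{equation*}
For large $k$ its degree is at most $\alpha k$. We have $p(0)=1$ and
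$p(1)=\dots=p(\ell)=0$. For $x\in[0,1]$ we have $|T_h(x)|\le1$ and
$T_h(1+x)\ge\frac12(1+\sqrt x)^h\ge\frac12\,2^{h\sqrt x}$. So for integers
$j$ with $\ell<j\le k$,
\begin{equation*}
|p(j)|\le2\binom{j-1}{\ell}2^{-h\sqrt{\ell/k}}
\le2\Big(\frac{ek}\ell\Big)^{\ell}2^{-h\sqrt{\ell/k}} .
\end{equation*}
The logarithm of the right hand side, divided by $k$, converges to
$\gamma\log(e/\gamma)-\alpha\sqrt\gamma/2<0$. Hence $|p(j)|\le2^{-\beta k}$
for all $j\in[k]$, with a suitable $\beta>0$ and all large $k$.

On $\{0,1\}^k$ put $A(o):=p(k-\sum_io_i)$. By Newton's interpolation formula,
$A$ has the stated form, where $a_S$ is the $|S|$-th forward difference of
$x\mapsto p(k-x)$ at $0$. Since $|p|\le1$ on $\{0,\ldots,k\}$, we get
$|a_S|\le2^{|S|}$. Finally, there are at most $(e/\alpha)^{\alpha k}$ sets $S$
with $|S|\le\alpha k$.
\end{proof}

A \emph{binary system} on $[q]^k$ consists of functions
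$\chi_{ij}:[q]^k\to\{0,1\}$, $i,j\in[k]$, where $\chi_{ij}$ depends only on
$z_i$ and $z_j$. A \emph{solution} is a point at which all of them equal $1$.
Applying Lemma~\ref{LemAnd} directly to these $k^2$ constraints would give
terms that read all variables. Instead we apply it twice, in such a way that
the variables read in the outer step are shared by the inner step. This device
is known from polynomial approximations of element distinctness and related
functions; see Sherstov \cite{She}.

\begin{lemma}
\label{LemAmp}
For every rational $\alpha\in(0,1]$ there is a rational $\beta\in(0,\alpha]$
such that the following holds for all sufficiently large $k$ and all $q\ge2$.
For each binary system on $[q]^k$ there is an $\lfloor\alpha k\rfloor$-local
function $F$ of size $W=\lceil\kappa(\alpha)^{2k}q^{\alpha k}\rceil$ with
\begin{equation*}
F(z)=1\ \text{ if $z$ is a solution,}\qquad
|F(z)|\le2^{-\beta k}\ \text{ otherwise.}
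\end{equation*}
It can be constructed in time polynomial in $W$, $k$, and the time needed to
evaluate a constraint.
\end{lemma}

\begin{proof}
Let $A=\sum_Ta_T\prod_{j\in T}o_j$ and $\beta_1$ be given by
Lemma~\ref{LemAnd} for the parameter $\alpha/2$. Choose a rational
$\alpha'\in(0,\alpha/2]$ with $\kappa(\alpha')\le2^{\beta_1/2}$. Let
$A'=\sum_Sa_S'\prod_{i\in S}o_i$ and $\beta_2$ be given by the same lemma for
$\alpha'$. Define
\begin{equation}
\label{defF}
F:=\sum_Sa_S'\,A\Big(\prod_{i\in S}\chi_{i1},\ldots,\prod_{i\in S}\chi_{ik}\Big)
=\sum_{S,T}a_S'a_T\prod_{i\in S}\prod_{j\in T}\chi_{ij}.
\end{equation}
At a solution, $F=\sum_Sa_S'=A'(1,\ldots,1)=1$.

Now put $O_i:=\prod_j\chi_{ij}$. The product of the $k$ arguments of $A$ in
(\ref{defF}) is $\prod_{i\in S}O_i$, so the value of $A$ differs from
$\prod_{i\in S}O_i$ by at most $2^{-\beta_1k}$. Consequently,
\begin{equation*}
|F-A'(O_1,\ldots,O_k)|\le\kappa(\alpha')^k\,2^{-\beta_1k}\le2^{-\beta_1k/2}.
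\end{equation*}
If $z$ is not a solution, then some $O_i(z)$ is zero, and
$|F(z)|\le2^{-\beta_2k}+2^{-\beta_1k/2}$. For large $k$ this is at most
$2^{-\beta k}$ whenever $\beta<\min\{\beta_2,\beta_1/2\}$.

Each double product in (\ref{defF}) is a $\{0,1\}$-valued function of the at
most $\alpha k$ variables in $S\cup T$. It is therefore a sum of at most
$q^{\alpha k}$ indicator functions as in (\ref{local}), which we find by
enumeration. The number of pairs $(S,T)$ and the sum $\sum|a_S'a_T|$ are both
at most $\kappa(\alpha)^{2k}$.
\end{proof}

We can now prove the counterpart of Theorem~\ref{ThmAlg}.

\begin{theorem}
\label{ThmETH}
Assume ETH. For every $s\ge1$ there are $c>1$ and $d_0$ such that, for every
fixed $d\ge d_0$, no algorithm with running time $O(\|P\|^s)$ approximates the
star discrepancy in dimension $d$ with ratio $c^d$. In particular, for any
function $f$, no algorithm with running time $f(d)\|P\|^{O(1)}$ has ratio
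$2^{o(d)}$.
\end{theorem}

\begin{proof}
Let $\alpha>0$ be a small rational number, to be chosen in terms of $s$. Let
$\beta$ be as in Lemma~\ref{LemAmp}, and put $c:=2^{\beta/2}$. Fix $d$, and
put $k:=d-1$ and $G:=2^{\lfloor\beta k\rfloor}$. If $d$ is large enough, then
Lemma~\ref{LemAmp} applies and $c^d<G/3$. Suppose that an algorithm as in the
statement exists for this $d$.

Given a graph with $N$ vertices, add isolated vertices and split the vertex
set into $k$ groups of size $\lceil N/k\rceil$. Put $q:=3^{\lceil N/k\rceil}$,
and let $z_i\in[q]$ encode a 3-coloring of the $i$-th group. Let
$\chi_{ij}(z)=1$ if no edge within the union of groups $i$ and $j$ is
monochromatic. The solutions of this binary system are the proper 3-colorings.
So the function $F$ from Lemma~\ref{LemAmp} satisfies (\ref{promise}), and the
first case holds if and only if the graph is 3-colorable.

Apply Proposition~\ref{PropEmb} with $\omega=1/2$, the accuracy
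(\ref{epschoice}), and the building block (B1). Since
$q^{\alpha k}=O_d(3^{\alpha N})$, we have
\begin{equation*}
W=O_d(3^{\alpha N}),\quad \eps^{-1}=O_d(3^{2\alpha N}),\quad
|Q|=O_d(3^{4\alpha N}),\quad |P|=O_d(3^{7\alpha N}).
\end{equation*}
All coordinates have $O_d(N)$ bits. Constructing $P$ and running the
approximation algorithm therefore takes time $O_d(3^{Cs\alpha N}N^{Cs})$ with
an absolute constant $C$. As $c^d<G/3$, this decides 3-colorability. If
$\alpha$ is chosen with $3^{Cs\alpha}<2^{\delta_0}$, we have a contradiction
to (H1).

For the last statement, restrict the algorithm to one sufficiently large
dimension, in which $f(d)$ is a constant and the ratio is at most $c^d$.
\end{proof}

\section{Unbounded Dimension}
\label{UNB}

Let us now consider polynomial running times, with the dimension as part of
the input. We first use Proposition~\ref{PropEmb} with other building blocks.

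\begin{theorem}
\label{ThmPoly}
Consider algorithms that approximate the star discrepancy of $n$ points in
arbitrary dimension.
\begin{enumerate}
\item[(a)] If a polynomial-time algorithm has constant ratio, then
$\mathrm{NP}=\mathrm{RP}$.
\item[(b)] If a polynomial-time algorithm has ratio $2^{(\log n)^{1-\gamma}}$
for some $\gamma\in(0,1)$ and all large $n$, then every problem in
$\mathrm{NP}$ can be solved deterministically in time $2^{(\log N)^{O(1)}}$ on
inputs of length $N$.
\item[(c)] Under the randomized ETH, for every $s\ge1$ there is a $\gamma>0$
such that no algorithm with running time $O(\|P\|^s)$ has ratio $O(n^\gamma)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take a formula of length $N$ from the gap problem (H2), with $k\le N$
variables, and put $q=2$. The fraction $\val(z)$ of clauses satisfied by $z$
is a $3$-local function of size $7N$. A product of indicator functions as in
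(\ref{local}) is again such a function or zero. Hence $F:=\val^t$ is
$3t$-local of size $(7N)^t$, and it satisfies (\ref{promise}) with
$G:=\lfloor(1-\eta)^{-t}\rfloor$. Choose $\omega:=1/(2k)$, so that
$(1-\omega)^k\ge1/2$. Then (\ref{embed}) and (\ref{epschoice}) give
\begin{equation*}
\eps^{-1}=N^{O(t)}\quad\text{and}\quad n\le N^{O(t)}|Q| .
\end{equation*}

For (a), let $t$ be a constant such that $G/3$ exceeds the ratio, and use
(B2). The reduction runs in polynomial time and is correct with probability at
least $2/3$. Thus $\mathrm{NP}\subseteq\mathrm{BPP}$, which implies
$\mathrm{NP}=\mathrm{RP}$ \cite{Ko}.

For (b), let $t:=\lceil\log N\rceil^{\lceil2/\gamma\rceil}$ and use (B4). The
reduction is deterministic, and its running time and $n$ are at most
$2^{O(t\log N\log\log N)}$. For large $N$ we get
$\log n\le t(\log N)^2\le t^{1+\gamma}$. Hence
$(\log n)^{1-\gamma}\le t^{1-\gamma^2}=o(\log G)$, and the ratio is less than
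$G/3$.

For (c), we repeat the reduction from Theorem~\ref{ThmETH} with groups of
size one, i.e., with $k=N$ and $q=3$. We take $\alpha\le1/2$, $\omega=\alpha$,
$G=2^{\lfloor\beta N\rfloor}$, and the building block (B2). Since
$\beta\le\alpha$, each of the quantities
\begin{equation*}
W,\quad G,\quad (3/\alpha)^{\alpha N},\quad (1-\alpha)^{-N}
\end{equation*}
is at most $2^{O(\alpha\log(1/\alpha))N}$. Up to factors polynomial in $N$,
the same is then true of $\eps^{-1}$, of $n$, and of the time needed for the
reduction. Choose $\alpha$ so small that, for large $N$, we have $n\le2^N$ and
the total running time is at most $2^{\delta_0N}$. With $\gamma:=\beta/2$ the
ratio is $O(2^{\beta N/2})$, which is less than $G/3$ for large $N$. This
contradicts (H1).
\end{proof}

The reduction in (a) is randomized only because it needs a building block of
polynomially small discrepancy. For a small constant ratio we can avoid this
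by perturbing the Lebesgue measure more strongly. The idea of encoding a
covering problem in the volume of an empty box goes back to \cite{GSW}.

\begin{proposition}
\label{PropAPX}
There is a $\delta_1>0$ such that it is NP-hard to calculate the star
discrepancy up to the additive error $\delta_1$. In particular, the ratio
$1+\delta_1$ cannot be achieved in polynomial time unless
$\mathrm{P}=\mathrm{NP}$.
\end{proposition}

\begin{proof}
Take a 3-regular graph with vertex set $[d]$, edge set $E$, and vertex cover
number $\tau$. Put $\omega:=1/|E|=2/(3d)$. For $e\in E$ let $B_e$ be the box
with sides $[1-\omega,1)$ for $i\in e$ and $[0,1-\omega)$ for $i\notin e$. Let
$\mu:=\omega\sum_eU_{B_e}$. We claim that
\begin{equation}
\label{vc}
D^*(\mu)=(1-\omega)^\tau .
\end{equation}

For $y\in[0,1]^d$ put $a_i:=\min\{y_i/(1-\omega),1\}$ and
$t_i:=\max\{y_i-1+\omega,0\}/\omega$. Then $y_i=a_i(1-\omega+\omega t_i)$ and
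$t_i=a_it_i$. Therefore
\begin{equation*}
-\Delta_\mu([0,y))=\Big(\prod_ia_i\Big)
\Big(\prod_i(1-\omega+\omega t_i)-\omega\sum_{\{i,j\}\in E}t_it_j\Big).
\end{equation*}
Every $t\in[0,1]^d$ occurs together with $a_1=\dots=a_d=1$, and the second
factor is multilinear in $t$. So we may assume $t\in\{0,1\}^d$. With
$C=\{i\,|\,t_i=0\}$ we obtain
\begin{equation*}
D^*(\mu)=\max_{C\subseteq[d]}|h(C)|,\qquad
h(C):=(1-\omega)^{|C|}-\omega\,u(C),
\end{equation*}
where $u(C)$ is the number of edges disjoint from $C$. Since $C$ meets at
least $|C|$ edges, we have $\omega u(C)\le1-\omega|C|\le(1-\omega)^{|C|}$,
and so $h(C)\ge0$. If we add to $C$ an endpoint of an edge disjoint from $C$,
then $(1-\omega)^{|C|}$ decreases by at most $\omega$ and $\omega u(C)$ by at
least $\omega$. Hence the maximum is attained at a vertex cover, and
(\ref{vc}) follows.

By Lemma~\ref{scaling} and (B3) with $\eps=\delta_1$, we can construct in
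deterministic polynomial time a multiset $P$ with
$|D^*(P)-D^*(\mu)|\le2\delta_1$. On $[0,d]$ the derivative of
$x\mapsto(1-\omega)^x$ has absolute value at least
$\omega(1-\omega)^d\ge\omega/3$. Thus an estimate of $D^*(P)$ with error
$\delta_1$ determines $\tau$ up to $O(\delta_1d)$. Since $\tau\ge d/2$, this
is NP-hard by (H3) if $\delta_1$ is small enough. The last statement follows
from $D^*(P)\le1$.
\end{proof}

\section{Comparison and Conclusion}

The table below compares the ratios considered in this paper.

\begin{center}
\begin{tabular}{|l|l|l|}\hline
Ratio & Running time & Status\\ \hline\hline
$c^d$, any $c>1$ & polynomial & achievable\\ \hline
$2^{o(d)}$ & $f(d)\|P\|^{O(1)}$ & impossible under ETH\\ \hline\hline
$2n$ & polynomial & achievable by (\ref{trivial})\\ \hline
$n^{o(1)}$ & polynomial & impossible under the randomized ETH\\ \hline
$2^{(\log n)^{1-\gamma}}$ & polynomial &
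impossible unless NP is in quasi-polynomial time\\ \hline
any constant & polynomial & impossible unless $\mathrm{NP}=\mathrm{RP}$\\ \hline
$1+\delta_1$ & polynomial & impossible unless $\mathrm{P}=\mathrm{NP}$\\ \hline
\end{tabular}
\end{center}

The first two rows describe a threshold. Every base $c>1$ can be reached with
some exponent $s$ in the running time, and under ETH every exponent $s$ fails
for some base $c>1$. Moreover, the positive result needs only a polynomial
number of test boxes that do not depend on the positions of the points,
whereas the lower bound applies to all algorithms.

Some finer questions remain. We have not determined the best base $c$ as a
function of $s$. We also do not know whether
$\mathrm{FPT}\neq\mathrm{W}[1]$ suffices to exclude constant ratios in
fixed-parameter tractable time, or whether $\mathrm{P}\neq\mathrm{NP}$
suffices in Theorem~\ref{ThmPoly}(a). The latter would follow from a
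deterministic construction, in time polynomial in $d$ and $\eps^{-1}$, of
equally weighted points with star discrepancy at most $\eps$.

\end{document}
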